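# Topological characterizations of the Mohler–Nikiel dendroid and of the confluent Fraïssé dendroid

Claude

*Autonomous unpublished manuscript*

**Abstract.** Charatonik, Kwiatkowska, Roe and Yang obtained two dendroids as projective Fraïssé limits of rooted trees with confluent maps: the Mohler–Nikiel dendroid $M$ and a new continuum $|\mathbb T_{\mathcal C}|$. We characterize both topologically. We show that $|\mathbb T_{\mathcal C}|$ is universal for smooth dendroids, that its homeomorphism group has exactly four orbits, and that its endpoint set is homeomorphic to the irrationals. This settles the questions and problems they posed about these two continua.

## 1. Introduction

### Known results

Let $(d_n)$ be a dense sequence in $[0,1)$ that contains $0$ and takes each of its values infinitely often. Put $Y_0=[0,1]$. Obtain $Y_{n+1}$ by gluing two copies of $Y_n$ along the points of height at most $d_{n+1}$, where the height of a point is its image in $Y_0$. Mohler and Nikiel [MN] proved that $M=\varprojlim Y_n$ contains a copy of every smooth dendroid.

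Charatonik, Kwiatkowska, Roe and Yang [CKRY] introduced two projective Fraïssé families of finite rooted trees. The morphisms of $\mathcal T_{\mathcal{CE}}$ are compositions of edge splittings and light confluent epimorphisms. The family $\mathcal T_{\mathcal C}$ also allows adding an edge. Their main topological result [CKRY, Theorem 1.4 and Section 8] is:

* $|\mathbb T_{\mathcal{CE}}|$ is homeomorphic to $M$;
* $|\mathbb T_{\mathcal C}|$ is a Kelley dendroid with a dense set of endpoints, in which every point is an endpoint or a ramification point.

They ask for topological characterizations of both spaces (Problems 11.4 and 11.5). They also ask about the universality, orbits and endpoints of $|\mathbb T_{\mathcal C}|$ (Questions 11.1–11.3). Codenotti and Kwiatkowska [CK] extended the results of [CKRY] on dendrites, but I know of no earlier progress on these questions.

### Definitions

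A *rooted dendroid* is a nondegenerate dendroid $X$ with a point $r$ at which it is smooth: $y_n\to y$ implies $[r,y_n]\to[r,y]$. Write $x\le y$ if $x\in[r,y]$. Smoothness is equivalent to closedness of this order. Let $E(X)$ be the set of maximal points. Distances and limits of sets refer to the Hausdorff metric $d_H$ on their closures.

The *cone* at $x$ is $C(x)=\{y:y\ge x\}$. A *limb* at $x$ is a component $K$ of $C(x)\setminus\{x\}$, and $\beta K=x$ is its *base*. A *node* is a point with at least two limbs. A ramification point need not be a node. If $r$ is a node, then $E(X)$ is the usual set of endpoints.

Call $X$ *rich* if every arc contains a node, and every limb at a node is a limit of other limbs at that node. Say that $X$ is of

* *closed kind* if $E(X)$ is closed;
* *dense kind* if every node has limbs of arbitrarily small diameter.

We use three intrinsic conditions.

* **(H1)** Every nondegenerate limit of cones is a cone or the closure of a limb.
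* **(H2)** If limbs $K_n,K_n'$ with $\beta K_n=\beta K'_n$ converge to distinct nondegenerate sets, then neither limit contains the other.
* **(H3)** For every $\varepsilon>0$ there is $\delta>0$ such that, for all limbs with $d_H(K,K')<\delta$, some base-preserving homeomorphism $\overline K\to\overline{K'}$ moves no point by more than $\varepsilon$.

There is also a description by approximation. Given a continuous surjection $f$ between rooted dendroids, call $x$ *active* if $f$ is injective on $[r,x]$. Call $f$ *regular* if $f(C(x))=C(f(x))$ for active $x$, and $f$ is constant on $C(x)$ for all other $x$. Call $X$ *regularly tree-like* if, for every $\varepsilon>0$, it has a regular $\varepsilon$-map onto a finite rooted tree.

### New results

**Theorem A.** For a continuum $X$ the following are equivalent.

1. $X$ is homeomorphic to $M$ (respectively, to $|\mathbb T_{\mathcal C}|$).
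2. For some choice of root, $X$ is a rich rooted dendroid of closed (respectively, dense) kind, the root is a node, and (H1)–(H3) hold.
3. The same as 2, with (H1)–(H3) replaced by "$X$ is regularly tree-like".

**Theorem B.** Let $X$ be $M$ or $|\mathbb T_{\mathcal C}|$. For all endpoints $e,e'$, every order isomorphism $[r,e]\to[r,e']$ that maps the nodes onto the nodes extends to a homeomorphism of $X$. The homeomorphism group has exactly four orbits: $\{r\}$, the other nodes, the endpoints, and the remaining points. In $|\mathbb T_{\mathcal C}|$ the last three are dense.

**Theorem C.** The dendroid $|\mathbb T_{\mathcal C}|$ contains a copy of every smooth dendroid. Its endpoint set is homeomorphic to the irrationals. In particular, this set is zero-dimensional and embeds in the plane.

Theorem A solves Problems 11.4 and 11.5 of [CKRY]. Theorems B and C answer all parts of Questions 11.1–11.3. The proof also recovers $|\mathbb T_{\mathcal{CE}}|\cong M$. Section 7 shows that (H3) cannot be omitted.

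## 2. A finer topology on the nodes

For $A\subset X$, let $\uparrow A$, $\downarrow A$ and $\Uparrow A$ be the sets of points above, below and strictly above some point of $A$. We use these consequences of smoothness.

* If $A$ is compact, so are $\uparrow A$ and $\downarrow A$.
* Nonempty chains have suprema, and every point lies below a maximal point.
* If $x\le y$ and $y_n\to y$, there are $x_n\le y_n$ with $x_n\to x$.
* If compact sets with least elements converge, those elements converge to the least element, or *base*, of the limit.

For $x<y$, let $K(x,y)$ be the limb at $x$ containing $y$. It contains $C(u)$ whenever $x<u\le y$.

Throughout this section $X$ satisfies (H1) and (H2). Let $\mathcal L$ be the family of all singletons, cones and closures of limbs. A member of $\mathcal L$ with base $x$ that contains a point $y>x$ is $\overline{K(x,y)}$ or $C(x)$.

**Lemma 1.** If $x<y$, then $C(u)\to\overline{K(x,y)}$ as $u$ decreases to $x$ in $(x,y]$. The family $\mathcal L$ is compact.

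*Proof.* These cones increase, so they converge to a subset of $\overline{K(x,y)}$ that has base $x$ and contains $y$. By (H1) it equals $\overline{K(x,y)}$. Thus $\mathcal L$ is the closure of the family of cones and singletons. ∎

Let $\mathcal K(x)\subset\mathcal L$ consist of $\{x\}$ and the closures of the limbs at $x$. Let $\rho(x,y)$ be the Hausdorff distance between the subsets $\mathcal K(x)$ and $\mathcal K(y)$ of $(\mathcal L,d_H)$. This is a metric, and it dominates both $d(x,y)$ and $d_H(C(x),C(y))$.

**Lemma 2.** Suppose limbs $K_n,K_n'$ at $x_n$ converge to distinct nondegenerate sets $L,L'$. Then $L,L'$ are closures of limbs at a node $x$, and $\rho(x_n,x)\to0$. Moreover, $\mathcal K(x)$ is closed for every node $x$.

*Proof.* The sets $L,L'\in\mathcal L$ have a common base $x=\lim x_n$. By (H2), neither is $C(x)$. So they are closures of two different limbs.

Any nondegenerate cluster point of limbs at $x_n$ differs from $L$ or from $L'$. The preceding argument shows that it belongs to $\mathcal K(x)$. Hence $\limsup\mathcal K(x_n)\subset\mathcal K(x)$. Constant sequences give the last assertion of the lemma.

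Every cluster point of $C(x_n)$ contains $L\cup L'$, so $C(x_n)\to C(x)$. Given $y>x$, we can therefore choose $y_n>x_n$ converging to $y$. Every cluster point of $K(x_n,y_n)$ belongs to $\mathcal K(x)$ and contains $y$. Thus $\mathcal K(x)\subset\liminf\mathcal K(x_n)$. ∎

Let $\Sigma$ be the set of nodes, **always with the metric $\rho$**. Let $\Lambda$ be the set of limbs at nodes, topologized by the injection $K\mapsto(\beta K,\overline K)\in\Sigma\times\mathcal L$. A *section* is a nonempty compact open antichain in $\Sigma$. Let $P\subset\mathcal L^2$ be the set of pairs of closures of distinct limbs with a common base.

**Lemma 3.** The spaces $\Sigma$ and $\Lambda$ are separable, locally compact and zero-dimensional. The base maps $P\to\Sigma$ and $\beta:\Lambda\to\Sigma$ are continuous and open. Sections form a basis of $\Sigma$.

*Proof.* By Lemma 2, $P$ is closed in the open subset of $\mathcal L^2$ consisting of pairs of distinct nondegenerate sets, and $P\to\Sigma$ is continuous. Both base maps are open by the definition of $\rho$. So $\Sigma$ is separable and locally compact. So is $\Lambda$, which is closed in $\Sigma\times\{L\in\mathcal L:\operatorname{diam}L>0\}$.

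Suppose $y_n<z_n$ both converge to $x$ in $\Sigma$. Since $C(z_n)\subset K(y_n,z_n)\subset C(y_n)$, we get $C(x)\in\mathcal K(x)$. This is impossible at a node. So $x$ has a compact neighborhood in $\Sigma$ that is an antichain. This neighborhood embeds in $X$ and contains no arc. Subcontinua of $X$ are arcwise connected, so the neighborhood is zero-dimensional.

A nonempty connected set $B\subset\Lambda$ therefore lies over a single node. The union of its members is connected: a separation of that union would divide the limbs in $B$ into two nonempty open families. So $B$ is a singleton, and the locally compact space $\Lambda$ is zero-dimensional. ∎

**Lemma 4.**

(a) If $B\subset\Lambda$ is open, then $\bigcup B$ is open in $X$.

(b) If $A\subset\Sigma$ is compact and open, then
$$\mathcal L_A=\{L\in\mathcal L:L\supset C(a)\text{ for some }a\in A\}$$
is clopen in $\mathcal L$.

*Proof.* (a) Let $K=K(x,y)\in B$ and $y_n\to y$. It suffices to find a subsequence in $\bigcup B$, so we pass to subsequences freely. Choose $z>x$ outside $K$, and an open $V\ni z$ with $\overline V\cap\overline K=\emptyset$. Put
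$$x_n=\max\big([r,y_n]\cap{\downarrow}\overline V\big),$$
and suppose $x_n\to x^*$. Then $x^*\le y$ and $x^*\in{\downarrow}\overline V$, so $x^*\le x$.

Suppose $x^*<u<x$. Choose $u_n\le y_n$ converging to $u$. Eventually $u_n>x_n$, so $C(u_n)$ misses $V$. But any cluster point of $C(u_n)$ contains $K(u,y)$, hence $z$. This contradiction shows that $x_n\to x$.

By Lemma 1, $K(x_n,y_n)$ misses $V$. Its cluster points have base $x$ and contain $y$ but not $z$. Thus $K(x_n,y_n)\to\overline K$. For large $n$ some limb at $x_n$ meets $\overline V$, and a subsequence of these limbs converges to a nondegenerate set different from $\overline K$. By Lemma 2, $K(x_n,y_n)\to K$ in $\Lambda$.

(b) The set $\mathcal L_A$ is closed because $a\mapsto C(a)$ is continuous on the compact set $A$.

For openness, let $L_n\to L\supset C(a)$ with $a\in A$. Choose $y,z$ in different limbs at $a$, and $y_n,z_n\in L_n$ converging to them. Choose an open $V\ni z$ whose closure misses $\overline{K(a,y)}$. Apply (a) to the limbs based in $A$ whose closures miss $\overline V$. For large $n$ we obtain $a_n\in A$ with $a_n<y_n$ and $z_n\notin\overline{K(a_n,y_n)}$.

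The base $b_n$ of $L_n$ is comparable with $a_n$, and $L_n\not\subset\overline{K(a_n,y_n)}$. Hence either $L_n=C(a_n)$, or $b_n<a_n$ and $L_n\supset K(b_n,y_n)\supset C(a_n)$. ∎

**Convention.** If $r$ is not a node, we add $r$ to $\Sigma$, and its only limb to $\Lambda$, as isolated points. Thus $\{r\}$ is always a section.

Write $B(A,W)$ for the set of limbs based in $A$ that meet $W$.

**Corollary 5.** Let $A,W\subset\Sigma$ be nonempty, compact and open.

(a) $\Uparrow A$ is open in $X$. The sets $\Sigma\cap{\uparrow}A$ and $\Sigma\cap{\downarrow}A$ are clopen in $\Sigma$.

(b) The limbs meeting $W$ have diameters bounded away from zero, and lie at positive distance from the limbs missing $W$. The set $B(A,W)$ is compact and open in $\Lambda$.

(c) If $A$ is a section and $B$ is clopen in $\beta^{-1}(A)$, then $\Sigma\cap\bigcup B$ is clopen in $\Sigma$.

(d) Chains in $A$ have bounded length, and the set $\min A$ of minimal elements is a section.

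*Proof.* The points added by the convention are trivial to handle, so we ignore them. We have $\Uparrow A=\bigcup\beta^{-1}(A)$ and $\uparrow A=A\cup{\Uparrow}A$. Also $x\in{\downarrow}A$ exactly when $C(x)\in\mathcal L_A$, and a limb $K$ meets $W$ exactly when $\overline K\in\mathcal L_W$. Since $\mathcal L_W$ contains no singleton, Lemma 4 gives (a) and (b).

In (c), the set $B$ and its complement divide the clopen set $(\Sigma\cap{\uparrow}A)\setminus A$ into two open sets.

For (d), partition $A$ into finitely many sections $A_i$. Then $\min A=\bigcup_i\big(A_i\setminus\bigcup_{j\ne i}{\uparrow}A_j\big)$. ∎

## 3. Frames

For sections $A,W$, write $A\sqsubset W$ if $W\subset{\Uparrow}A$ and $A\subset{\downarrow}W$. A *frame* is a finite family of sections, called *cells*, arranged as a combinatorial tree with root $\{r\}$, such that:

* $A\sqsubset W$ whenever $W$ is a child of $A$;
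* $B(A,W)\cap B(A,W')=\emptyset$ for distinct children $W,W'$ of $A$.

A cell counts as its own ancestor and descendant. Two cells contain comparable points only if one descends from the other, and distinct cells are disjoint. If $W$ is a child of $A$, then each limb in $B(A,W)$ meets every descendant of $W$. The union of these limbs contains those descendants and misses all other cells.

A frame *absorbs* a set if that set is a union of cells. Call $X$ *framed* if it satisfies (H1) and (H2), and every finite family of sections is absorbed by some frame.

**Proposition 6.** A regularly tree-like rooted dendroid is framed.

*Proof.* A regular map $f$ preserves order and maps $[r,x]$ onto $[r,f(x)]$. Fix regular $\varepsilon_k$-maps $f_k$ onto trees, with $\varepsilon_k\to0$. Compact sets with the same $f_k$-image are at distance at most $\varepsilon_k$.

*Step 1: images of limbs.* We claim that, for a regular map $f$ onto a tree and $x<y$,
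$$
f\big(\overline{K(x,y)}\big)=
\begin{cases}
\{f(x)\}&\text{if }f(x)=f(y),\\
\overline{K(f(x),f(y))}&\text{otherwise.}
\end{cases}\tag{1}
$$
We first prove (1) with $\overline{K(x,y)}$ replaced by its subset $N(x,y)=\overline{\bigcup_{x<u\le y}C(u)}$. If $f(x)=f(y)$, then no $u\in(x,y]$ is active, which gives the first case. Otherwise, for $u\in(x,y]$ close to $x$, the map $f$ is nonconstant on $C(u)$. Such $u$ are active, so $f(u)>f(x)$ and $f(C(u))=C(f(u))$. This gives the second case.

Applying this to the $f_k$ shows that $y\mapsto N(x,y)$ is continuous on $C(x)\setminus\{x\}$. Each map $y\mapsto f_k(N(x,y))$ is thus continuous with finite range, so it is constant on each limb. Therefore $N(x,\cdot)$ is constant on each limb. Since $y\in N(x,y)$, we get $N(x,y)=\overline{K(x,y)}$, which proves (1).

In particular, $f$ maps $\mathcal K(x)$ onto $\mathcal K(f(x))$ when $x$ is active.

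*Step 2: (H1) and (H2).* Suppose $C(x_n)\to L$, where $L$ has base $x$ and contains $y>x$. For each large $k$, the points $x_n$ are eventually $f_k$-active. Trees satisfy (H1), so $f_k(L)$ is $f_k(C(x))$ or $f_k(\overline{K(x,y)})$. One alternative occurs for infinitely many $k$. This proves (H1).

Let $K_n,K'_n$ be as in (H2), with limits $L,L'$. Choose $k$ so that $f_k(L)$ and $f_k(L')$ are distinct and nondegenerate. By (1), the images of $\overline{K_n}$ and $\overline{K'_n}$ are eventually closures of distinct limbs with a common base. A tree has only finitely many such pairs. So $f_k(L),f_k(L')$ is such a pair, and (H2) follows.

*Step 3: frames.* Let $f:X\to T$ be a regular map onto a tree. For $v$ the root or a node of $T$, let $S_v$ be the set of active points of $f^{-1}(v)$. This is an antichain, and it is $\{r\}$ when $v$ is the root.

For a node $v$, consider the pairs in $P$ that map onto closures of two distinct limbs at $v$. They form a compact set by Lemma 2, and an open set by the finiteness used in Step 2. Their bases form $S_v$, so $S_v$ is compact and open in $\Sigma$.

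Let $v<w$. Clearly $S_w\subset{\Uparrow}S_v$. Given $x\in S_v$, choose $y>x$ with $f(y)>w$. A point of $[x,y]$ over $w$ is active, because $f$ is nonconstant on its cone. Hence $S_v\subset{\downarrow}S_w$. Together with (1), this shows that the sets $S_v$ form a frame.

Finally, let $A\ne\{r\}$ be a section. By compactness there is $\varepsilon>0$ such that:

* every node within $\rho$-distance $\varepsilon$ of $A$ belongs to $A$;
* for $a\in A$, the family $\mathcal K(a)$ has three members at mutual distances greater than $\varepsilon$.

If $f$ is an $\varepsilon$-map, then each $a\in A$ is active and $f(a)$ is a node. By Step 1, $S_{f(a)}$ has $\rho$-diameter at most $\varepsilon$, so it lies in $A$. Thus the frames of all sufficiently fine regular maps absorb $A$. ∎

**Proposition 7.** A rooted dendroid satisfying (H1)–(H3) is framed.

*Proof.* Let $\mathcal A$ be a finite family of sections. We may assume that they are disjoint and different from $\{r\}$. Put $A^*=\bigcup\mathcal A$.

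*Types.* Call limbs $K,K'$ *equivalent* if some base-preserving homeomorphism $g:\overline K\to\overline{K'}$ maps $A\cap K$ onto $A\cap K'$ for every $A\in\mathcal A$.

Any base-preserving homeomorphism preserves order, cones and limbs. If it moves points by at most $\varepsilon$, then $\rho(y,g(y))\le\varepsilon$ for $y\in K$. For small $\varepsilon$ it is therefore an equivalence. By (H3), inequivalent limbs are at distance at least some $\delta>0$.

So there are finitely many equivalence classes, which we call *types*. The type function $\theta$ extends to a locally constant function on the closure in $\mathcal L$ of the family of closed limbs. For $x\neq r$, this closure contains $C(x)=\lim_{u\uparrow x}\overline{K(u,x)}$.

Call a limb *essential* if it meets $A^*$. This depends only on its type. For $x\in\Sigma\setminus\{r\}$, let $\tau(x)$ record the set of types of essential limbs at $x$, and the member of $\mathcal A$ containing $x$, if there is one. By Corollary 5(b), both $\tau(x)$ and $\theta(C(x))$ are locally constant on $\Sigma\setminus\{r\}$.

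*Critical points.* Put
$$Z=A^*\cup\{x\ne r:\text{some essential limb at $x$ has type different from }\theta(C(x))\}.$$
This is an open subset of $\Sigma$. Equivalences between limbs preserve $Z$ and $\tau$.

To see that $Z$ is compact, take $x_n\in Z\setminus A^*$, with witnessing limbs $K_n$. Along a subsequence, $K_n\to L$ and $C(x_n)\to L'\supsetneq L$, where $L$ is nondegenerate. Choose $y\in L'\setminus L$ and $y_n>x_n$ converging to $y$. Lemma 2, applied to $K_n$ and $K(x_n,y_n)$, gives a subsequence of $(x_n)$ that converges in $\Sigma\setminus\{r\}$. By local constancy, its limit lies in $Z$.

For an essential limb $K$, let $m(K)=\min(Z\cap K)$. This is nonempty by Corollary 5(d).

*Claim: $\tau$ is constant on $m(K)$, with a value depending only on $\theta(K)$.*

The set $\tau(m(K))$ depends only on $\theta(K)$. Fix $z\in m(K)$, and consider $u\mapsto\theta(K(u,z))$ on $[\beta K,z)$. This function is right continuous by Lemma 1. Its left limit at an interior point $u$ is $\theta(C(u))$. That equals its value at $u$, because $u\notin Z$ and $K(u,z)$ is essential. So the function is constant.

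Given $\sigma\in\tau(m(K))$, we can therefore choose $u_n\uparrow z$ and $z_n\in m(K(u_n,z))$ with $\tau(z_n)=\sigma$. We may assume that $z_n\to z'$ in $Z$. Then $z'\ge z$.

Suppose $z'>z$, and take a section $D\subset Z$ containing $z$. Eventually $z_n>w_n$ for some $w_n\in D$. We cannot have $w_n\le u_n<z$, because $D$ is an antichain. So $u_n<w_n<z_n$, contradicting the minimality of $z_n$. Hence $z'=z$ and $\sigma=\tau(z)$. This proves the claim.

*The frame.* Start with $\{r\}$. Suppose $S$ is a cell all of whose points have the same set of types of essential limbs. For each such type, let $B$ be the set of limbs of that type based in $S$. Give $S$ the child
$$\min\Big(Z\cap\bigcup B\Big)=\bigcup_{K\in B}m(K).$$
This is a section by Corollary 5(c,d), and $\tau$ is constant on it by the claim. So the construction can continue.

Chains in $Z$ have bounded length, so the process stops and gives a frame. Every $z\in Z$ lies in a cell, by induction on $|Z\cap[r,z]|$. Since $\tau$ is constant on each nonroot cell, the frame absorbs every member of $\mathcal A$. ∎

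## 4. Uniqueness

A frame *covers* $Q\subset E(X)$ if every point of $Q$ lies above a point of a leaf cell. In the closed kind, call a frame *admissible* if it covers $E(X)$. In the dense kind, every frame is admissible. The frame with the single cell $\{r\}$ is always admissible.

**Theorem 8.** Let $X,X'$ be rich framed dendroids of the same kind, whose roots are either both nodes or both non-nodes.

(a) Every tree isomorphism $\phi$ between admissible frames of $X$ and $X'$ is induced by an order-preserving homeomorphism $h:X\to X'$. That is, $h(A)=\phi(A)$ for each cell $A$.

(b) Let $e\in E(X)$ and $e'\in E(X')$. Every order isomorphism $g:[r,e]\to[r',e']$ that maps the nodes onto the nodes extends to a homeomorphism $X\to X'$.

The proof is a back-and-forth argument. Its moves are modelled on the elementary maps of [CKRY], and Step 2 parallels their decomposition of special epimorphisms.

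*Proof.* In the closed kind put $Q=E(X)$. In the dense kind put $Q=\emptyset$ for (a), and $Q=\{e\}$ for (b). Define $Q'$ in the same way.

A *match* is a tree isomorphism $\phi$ between frames covering $Q$ and $Q'$. For (b) we also require
$$g(A\cap[r,e])=\phi(A)\cap[r',e']\quad\text{for every cell }A.\tag{2}$$
In a frame covering $\{e\}$, the cells meeting $[r,e]$ are exactly the ancestors of one leaf. We start with the given match in (a), and with the one-cell frames in (b).

*Step 1: every finite family of sections is absorbed by a frame covering $Q$.*

Assume $Q\neq\emptyset$. Let $Y$ be the union of the family and $\{r\}$. The compact set $\downarrow Y$ misses $Q$. By richness, each point of $Q$ lies strictly above a node outside $\downarrow Y$. By compactness and Corollary 5, there is a section $W$ disjoint from $\downarrow Y$ with $Q\subset{\Uparrow}W$. Take a frame absorbing the family and $W$, and delete all proper descendants of the cells contained in $W$. The deleted cells miss $Y$, so the result is as required.

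*Step 2: refinements decompose into moves.*

We use four moves at a cell $A$, each required to produce a frame.

* **Extend:** $A$ is a leaf and receives one child $D$.
* **Attach:** $A$ is not a leaf and receives a new child $D$, which is a leaf.
* **Subdivide:** a cell $D$ is inserted between $A$ and a child $W$.
* **Double:** for a child $W$, take a clopen partition $B(A,W)=B^0\sqcup B^1$ with $\beta B^0=\beta B^1=A$. Replace each descendant $S$ of $W$ by the two cells $S\cap\bigcup B^0$ and $S\cap\bigcup B^1$.

By Corollary 5(c), every such partition produces a frame, in which the subtree at $W$ is replaced by two copies.

Suppose $\mathcal F\neq\mathcal G$ are frames covering $Q$, and $\mathcal G$ absorbs all cells of $\mathcal F$. We find a move on $\mathcal F$ whose result still covers $Q$ and has all its cells absorbed by $\mathcal G$.

Some common cell $A$ has a $\mathcal G$-child $D\notin\mathcal F$. Otherwise induction from the root gives $\mathcal G\subset\mathcal F$, and hence equality.

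If $A$ is a leaf of $\mathcal F$, extend by the union of all its $\mathcal G$-children. The result covers $Q$ because $\mathcal F$ and $\mathcal G$ do.

Suppose $A$ is not a leaf of $\mathcal F$. For each $\mathcal F$-child $W$ of $A$, the set $B(A,W)$ is the union of the sets $B(A,D_1)$, over the $\mathcal G$-children $D_1$ of $A$ that have a descendant contained in $W$. There are three cases.

* If $B(A,D)$ misses every $B(A,W)$, attach $D$.
* If $B(A,D)\subsetneq B(A,W)$, double with $B^0=B(A,D)$. The new cells are absorbed by $\mathcal G$, since $\bigcup B^0$ contains or misses each $\mathcal G$-cell.
* If $B(A,D)=B(A,W)$, then all $\mathcal G$-cells in $W$ descend from $D$. They are proper descendants, because $W\neq D$ is an antichain. So $D\sqsubset W$, and we subdivide.

In these three cases the union of the leaves does not shrink. Every move increases the number of cells, so finitely many moves lead from $\mathcal F$ to $\mathcal G$.

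*Step 3: moves can be copied.*

Let $\phi:\mathcal F\to\mathcal F'$ be a match, and write $A'=\phi(A)$. Given a move on $\mathcal F$ whose result covers $Q$, we perform the corresponding move on $\mathcal F'$ so as to get a new match.

For doubling and attaching, the points of $A$ are nodes. Hence so are those of $A'$, by the hypothesis on roots.

Consider doubling. By richness, each $a\in A'$ is the base of at least two limbs in $B(A',W')$. So there is a clopen partition $B(A',W')=B_a^0\sqcup B_a^1$ with $a$ in the open set $\beta B_a^0\cap\beta B_a^1$. Refine these open sets by a finite clopen partition of $A'$, and use the corresponding partition of limbs over each piece. Both resulting halves project onto $A'$. For (b), if $W$ meets $[r,e]$, label the halves so that $e$ and $e'$ lie in corresponding ones. Then (2) persists.

Each other move creates one cell $D$. Define an open set $O\subset\Sigma'$ as follows.

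* For extending, $O=\Sigma'\cap{\Uparrow}A'$.
* For attaching, $O$ consists of the nodes in those limbs based in $A'$ that meet no child of $A'$.
* For subdividing, $O=(\Sigma'\cap{\Uparrow}A'\cap{\downarrow}W')\setminus W'$.

For (b), suppose $D$ meets $[r,e]$ at $y$. This cannot happen for attaching, and (2) gives $y'=g(y)\in O$. In this case remove $[r',y')$ from $O$. The set stays open, because each section meets $[r',y')$ in at most one point.

Let $R$ be $Q'\cap{\uparrow}A'$, $\emptyset$ or $W'$ in the three respective cases. We claim
$$R\subset{\Uparrow}O,\qquad A'\subset{\downarrow}O.\tag{3}$$
A point $q\in R$ lies in $\Uparrow A'$, and not in $[r',y']$ if $y'$ is defined. So the nodes strictly below $q$ and close enough to it lie in $O$. This proves the first inclusion. For subdividing, the second follows from the first.

For extending, each $a\in A'$ has a node strictly above it. If $y'$ is defined and $a<y'$, we take $y'$; otherwise any such node lies in $O$.

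Attaching cannot occur in the closed kind: every limb based in $A$ contains a maximal point, and so meets a child of $A$. In the dense kind, Corollary 5(b) shows that the sufficiently small limbs at $a\in A'$ meet no child of $A'$. They contain nodes. This proves (3).

By compactness and Corollary 5(a), (3) holds with $O$ replaced by some compact open $Z\subset O$. Take $Z$ to contain $y'$ when it is defined, and put $D'=\min Z$. Then $A'\sqsubset D'$ and $R\subset{\Uparrow}D'$. So $D'$ performs the required move, and the new frame covers $Q'$.

It remains to check (2). If $y'$ is defined, then $y'\in D'$. Otherwise the leaf meeting $[r,e]$ is an old leaf that does not descend from $D$. The same is then true in $X'$, so $D'$ misses $[r',e']$.

*Step 4: the homeomorphism.*

Each space has countably many sections. Apply Steps 1–3 alternately in $X$ and $X'$. We get matches $\phi_n$ such that every section of either space is eventually absorbed. Corresponding moves respect unions of cells. So the $\phi_n$ define an isomorphism between the Boolean rings of compact open subsets of $\Sigma$ and $\Sigma'$. By Stone duality it is induced by a homeomorphism $h:\Sigma\to\Sigma'$.

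Let $x<y$ in $\Sigma$. For large $n$, the cell containing $y$ descends from the cell $A_n$ containing $x$. Thus $h(y)\in{\uparrow}h(A_n)$. The sets $h(A_n)$ decrease to $\{h(x)\}$, so $h(x)<h(y)$. By symmetry, $h$ is an order isomorphism.

Nodes are dense in every arc. So $x\mapsto\Sigma\cap[r,x)$ identifies $X\setminus\{r\}$ with the nonempty downward closed chains of $\Sigma$ that have no greatest element, ordered by inclusion. The inverse takes suprema. Hence $h$ extends to an order isomorphism $X\to X'$.

If $x\not\le y$ in $X$, choose a node $s<x$ outside $[r,y]$, and a section $A\ni s$ missing $[r,y]$. Then
$$x\in{\Uparrow}A,\qquad y\in X\setminus{\uparrow}A.\tag{4}$$
The open sets of these two forms therefore generate a Hausdorff topology. By compactness it is the topology of $X$. Since $h$ preserves sections and order, it is a homeomorphism.

For (b), equation (2) gives $h=g$ on $\Sigma\cap[r,e]$, and hence on $[r,e]$. ∎

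**Proposition 9.** A rich, regularly tree-like dendroid $X$ of either kind satisfies (H3).

*Proof.* The closure of a limb, rooted at its base, is rich and of the same kind as $X$. Its root is not a node. By (1), sufficiently fine regular maps restrict to regular maps on it, so it is framed. Theorem 8 therefore applies to any two closed limbs.

Fix $\varepsilon>0$. By (4) and compactness, finitely many sets $\uparrow A$ separate all pairs of points at distance at least $\varepsilon$. Step 1 above gives an admissible frame $\mathcal F$ such that points belonging to the same sets $\uparrow A$, $A\in\mathcal F$, are less than $\varepsilon$ apart. By Corollary 5(b), choose $\delta\le\varepsilon$ so that limbs $K,K'$ with $d_H(K,K')<\delta$ meet the same cells. Note that if a cell $A$ misses $K$, then $\uparrow A$ contains or misses $K$.

If $K,K'$ meet no cell, both have diameter at most $\varepsilon$. Any base-preserving homeomorphism between their closures then moves points by at most $2\varepsilon$.

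Otherwise, consider the cells meeting $K$. They are closed under taking descendants. They are also closed under taking last common ancestors. Indeed, if such an ancestor $A$ missed $K$, then $K$ would lie in one limb based in $A$, and that limb would meet two children of $A$. So these cells are the descendants of one cell $W$.

Their traces on $K$, together with $\{\beta K\}$, form an admissible frame of $\overline K$. The same holds for $K'$. Theorem 8(a) gives a homeomorphism $h:\overline K\to\overline{K'}$ matching the traces. For any other cell $A$, the set $\uparrow A$ contains both limbs if $A$ is an ancestor of $W$, and misses both otherwise. So for $y\in K$, the points $y$ and $h(y)$ belong to the same sets $\uparrow A$. Thus $h$ moves points by at most $\varepsilon$. ∎

## 5. The inverse limits

**Lemma 10.** Let $X=\varprojlim(T_n,g_n)$, with regular bonding maps between finite rooted trees. Then $X$ is a rooted dendroid with the coordinatewise order, and the projections $\pi_n$ are regular.

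*Proof.* An inverse limit of trees is hereditarily unicoherent. The bonding maps preserve order, so $\varprojlim[r,\pi_nx]$ is a monotone inverse limit of arcs or points. It is thus the arc from $r$ to $x$, or a point if $x=r$. So $X$ is a dendroid whose order is coordinatewise, and hence closed.

Compositions of regular maps are regular, directly from the definition. Write $g^m_n:T_m\to T_n$ for the composite bonding map. If $x$ is $\pi_n$-active, then $\pi_mx$ is $g^m_n$-active for all $m\geq n$. Compactness gives $\pi_n(C(x))=C(\pi_nx)$. Otherwise $\pi_mx$ is not $g^m_n$-active for some $m$, and $\pi_n$ is constant on $C(x)$. ∎

By (1), a $\pi_n$-active point over a node of $T_n$ is a node. Conversely, a node of $X$ is $\pi_n$-active and lies over a node of $T_n$ for all large $n$.

### Geometric form of the Fraïssé limits

We use the following from [CKRY, Proposition 1.13 and Theorem 1.15]. For either family, the Fraïssé limit is $\mathbb T=\varprojlim(F_n,\alpha_n)$, where for every morphism $\varphi:G\to F_m$ there are $n$ and a morphism $\psi:F_n\to G$ with $\varphi\psi=\alpha^n_m$. The space $|\mathbb T|$ identifies two points when their coordinates are equal or adjacent at every level.

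Consider three particular morphisms onto a rooted tree $F$.

* *Trisection* divides every edge into three and maps each new vertex to the nearer old vertex.
* *Doubling* is the light confluent projection from the tree of pairs $(v,s)$, with $s\in\{0,1\}^{\operatorname{ht}(v)}$. The children of $(v,s)$ are the pairs $(w,s0)$ and $(w,s1)$, with $w$ a child of $v$.
* *Sprouting* adds a new edge at every vertex. We use it only for $\mathcal T_{\mathcal C}$.

The factorization property lets us insert these morphisms into the sequence without changing its limit. We factor the remaining maps into edge splittings, edge additions and light confluent maps. We may thus assume that every $\alpha_n$ is a subdivision (a splitting or trisection), a light confluent map, or an addition of edges. Trisections and doublings occur infinitely often. For $\mathcal T_{\mathcal{CE}}$ no edges are added. For $\mathcal T_{\mathcal C}$ sproutings occur infinitely often. Call such sequences *standard*, of closed and dense kind respectively.

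Let $T_n$ be the geometric realization of $F_n$ with unit edges. For a subdivision, let $g_n:T_{n+1}\to T_n$ be the homeomorphism dividing edges into equal parts. Otherwise let $g_n$ be the simplicial map given by $\alpha_n$.

All these maps are regular. For a light confluent map this holds because it maps the children of each vertex onto the children of its image. All are $1$-Lipschitz, and trisections are $\frac13$-Lipschitz.

**Lemma 11.** There is a root-preserving homeomorphism $|\mathbb T|\to\varprojlim(T_n,g_n)$.

*Proof.* Let $\operatorname{St}(v)$ be the union of the closed edges containing a vertex $v$. In every case $g_n(\operatorname{St}(v))\subset\operatorname{St}(\alpha_nv)$. For $x=(x_n)\in\mathbb T$, the nonempty compact sets $\pi_n^{-1}(\operatorname{St}(x_n))$ therefore decrease. The trisections make their diameters tend to zero uniformly. Their intersection point defines a continuous map $\Phi:\mathbb T\to\varprojlim T_n$ that preserves the root.

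Given $p\in\varprojlim T_n$, the nonempty finite sets $\{v:\pi_np\in\operatorname{St}(v)\}$ form an inverse sequence. So $\Phi$ is onto.

If $x_n,y_n$ are always equal or adjacent, their stars meet, and $\Phi(x)=\Phi(y)$. Otherwise their distance is at least $2$ from some level on. After a later trisection it is at least $4$. The stars are then disjoint, so $\Phi(x)\neq\Phi(y)$. ∎

**Proposition 12.** The dendroid $M$, and the limit $\varprojlim T_n$ of any standard sequence, are rich and regularly tree-like, and their roots are nodes. The dendroid $M$ is of closed kind. The limit of a standard sequence has the same kind as the sequence.

*Proof.* The bonding maps defining $M$ are also regular, so Lemma 10 applies in every case. Say that $g_n$ *doubles at* $t\in T_n$ if it is injective on chains and, for each $s\in g_n^{-1}(t)$, every limb at $t$ is the image of at least two limbs at $s$. We have:

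1. Some $g_n$ doubles at the root.
2. If $u<v$ in the limit, some $g_n$ doubles at a point strictly between $\pi_nu$ and $\pi_nv$.
3. If $x$ is a node of the limit, infinitely many $g_n$ double at $\pi_nx$.

For $M$, these hold because $g_n$ doubles at height $d_{n+1}$, and every node of $Y_n$ has one of the heights $d_i$. For a standard sequence, each doubling doubles at all vertices, and the trisections make the distance between $\pi_nu$ and $\pi_nv$ tend to infinity.

By 1, the root is a node. In 2, take $x\in(u,v)$ over the indicated point. It is $\pi_n$-active, since $\pi_n$ is nonconstant on $C(x)$. It is therefore $\pi_{n+1}$-active and lies over a node. So every arc contains a node.

Let $K$ be a limb at a node $x$. By 3 and (1), for infinitely many $n$ another limb at $x$ has the same $\pi_n$-image as $K$. These limbs converge to $K$, which proves richness.

For $M$ and for sequences of closed kind, all bonding maps are injective on chains. Then the set of maximal points is $\pi_0^{-1}(E(T_0))$, which is closed.

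For a sequence of dense kind, let $x$ be a node and let $g_n$ be a sufficiently late sprouting. Then $\pi_{n+1}x$ is an old vertex, and the new edge there is the image of a closed limb at $x$. That limb lies in a fibre of $\pi_n$. So $x$ has arbitrarily small limbs. ∎

## 6. Proofs of the main theorems

**Proof of Theorem A.** Lemma 11 and Proposition 12 give 1 ⇒ 3. Propositions 6 and 9 give 3 ⇒ 2. Under 2, the dendroid $X$ is framed by Proposition 7. The model of the same kind is rich and framed, and its root is a node. Theorem 8(a), applied to the one-cell frames, gives 1. ∎

Proposition 12 and Theorem A also show that $|\mathbb T_{\mathcal{CE}}|\cong M$, and that $M$ does not depend on $(d_n)$. Both facts were first proved in [CKRY].

**Proof of Theorem B.** The extension statement is Theorem 8(b).

The root is a node, and hence a cut point. If $x\ne r$, then $X\setminus C(x)$ is arcwise connected. It is dense, because $K(r,x)\supset C(x)$ is a limit of other limbs at $r$. So $x$ is not a cut point. Every homeomorphism therefore fixes $r$, preserves the order, and preserves each of the four listed sets.

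There are countably many sections, and each meets $[r,e]$ at most once. So the nodes form a countable dense subset of each arc $[r,e]$. In particular, all four sets are nonempty.

Let $x,x'$ belong to the same one of the four sets, and choose endpoints $e\ge x$ and $e'\ge x'$. Apply Cantor's theorem on countable dense orders on each side of $x$. It gives an order isomorphism $[r,e]\to[r,e']$ that maps the nodes onto the nodes and $x$ to $x'$. This extends to a homeomorphism of $X$.

Every arc meets the second and fourth orbits, so these are dense. In the dense kind, every node has arbitrarily small limbs, and each limb contains an endpoint. So the endpoints are dense too. ∎

**Proof of Theorem C.** Write $X=|\mathbb T_{\mathcal C}|=\varprojlim(T_n,g_n)$, using a standard sequence of dense kind.

*Universality.* Define subtrees $S_n\subset T_n$, starting with $S_0=T_0$. If $g_n$ adds edges, let $S_{n+1}$ be the old copy of $S_n$. Otherwise let $S_{n+1}=g_n^{-1}(S_n)$. The restricted maps are identities, subdivisions or realizations of light confluent maps. Trisections restrict to trisections, and doublings to doublings.

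So $(S_n)$ is the realization of a standard sequence of closed kind. By Proposition 12 and Theorem A, $\varprojlim S_n\subset X$ is a copy of $M$. Universality now follows from [MN].

*Endpoints.* Let $e\in E(X)$. Suppose $e$ is $\pi_n$-active, and take a sprouting $g_m$ with $m\ge n$. Then $e$ is $\pi_{m+1}$-active and $\pi_{m+1}e$ lies in the old copy of $T_m$. No point of that copy is maximal in $T_{m+1}$. This contradicts $\pi_{m+1}(C(e))=C(\pi_{m+1}e)$.

So for each $n$ there is $k\geq n$ such that $g_k$ is not injective on $[r,\pi_{k+1}e]$. Then $\pi_{k+1}e$ lies in an added edge, and $\pi_ke$ is a vertex. Hence $\pi_ne$ belongs to the countable set
$$D_n=\bigcup_{k\ge n}g_n^k(\text{vertices of }T_k).$$
Therefore $E(X)\subset\prod_nD_n$ is zero-dimensional.

Since the order is closed, $E(X)=\bigcap_k\{x:\operatorname{diam}C(x)<1/k\}$ is a $G_\delta$ set. By Theorem B it is dense and has dense complement. So its compact subsets have empty relative interior. By the Alexandrov–Urysohn theorem [K, Theorem 7.7], a nonempty zero-dimensional Polish space with this property is homeomorphic to the irrationals. ∎

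## 7. Condition (H3) cannot be omitted

The following example is motivated by Vershik's distinction between standard and nonstandard decreasing filtrations [V].

**Proposition 13.** There is a rich rooted dendroid of closed kind, whose root is a node, that satisfies (H1) and (H2) but not (H3).

*Proof.* Choose $t_1>t_2>\cdots$ among the numbers $d_n$. Consider triples $(t,\omega,c)$ with $t\in[0,1]$, $\omega\in\{0,1\}^N$, and $c\in\{0,1,2\}^N$ satisfying $c_k\ne c_{k+1}$ for all $k<N$. Identify triples of the same height $t$ when they agree in all $\omega_n$ with $d_n<t$ and all $c_k$ with $t_k<t$. This gives a rooted tree $T_N$.

Forgetting the last coordinates gives order-preserving bonding maps. As in Lemma 10, $X=\varprojlim T_N$ is a rooted dendroid. Its maximal points are those of height $1$, so it is of closed kind.

Each $\pi_N$ is injective on chains. Also $\pi_N(C(x))=C(\pi_Nx)$ unless the height of $x$ lies in $(t_{N+1},t_N]$. The reason is that any values of $c_N$ and $c_{N+2}$ admit an intermediate value $c_{N+1}$. Thus, for each $x$, all but finitely many $\pi_N$ satisfy the regularity condition on some neighborhood of $x$.

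Steps 1 and 2 of Proposition 6 use only this local regularity near the base point $x$. They give (H1), (H2), and formula (1) at $x$ for those projections. By (1), the limbs at a point of height $t$ correspond to the possible values of the coordinates with $d_n=t$ or $t_k=t$. So the nodes are the points of the heights $d_n$, including the root. Changing $\omega_n$, for large $n$ with $d_n=t$, shows that $X$ is rich.

Put $t_0=1$. Let $A_{k,i}$ be the set of points of height $t_k$ with $c_{k+1}=i$. A point lies in $A_{k+1,i}$ exactly when, for both $j\ne i$, it has a limb meeting $A_{k,j}$ and neither of the other two sets $A_{k,\cdot}$.

The sets $A_{0,i}$ partition $E(X)$ into three compact sets. So there is $\varepsilon>0$ such that every base-preserving homeomorphism between closed limbs that moves points by at most $\varepsilon$ preserves membership in them. By induction it preserves membership in every $A_{k,i}$, for points of the limbs.

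Take two limbs at a point of height $t_k$ that differ only in $c_k$. They have the same image under $\pi_{k-2}$, so their distance tends to zero as $k\to\infty$. But they meet different sets $A_{k-1,i}$. Hence (H3) fails. ∎
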